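\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,cite}
\newcommand{\pa}{\partial}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\bu}{\bullet}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Quasi-symmetric functions as the differential algebra \\ of the KP hierarchy}
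\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dimakis and M\"uller-Hoissen found a sequence of identities of quasi-symmetric functions that mirror the equations of the noncommutative Kadomtsev-Petviashvili (KP) hierarchy. They conjectured that every identity built from symmetric functions and their product $\bu$ is a consequence of the hierarchy. We prove this over any commutative ring, by identifying the quasi-symmetric functions without constant term with the differential algebra of the hierarchy. The KP identities form a minimal set of generators, also if only the first $N$ times are admitted, and an explicit minimal resolution gives all higher relations between them. We also show that the KP equation and its consequences are the only identities in three times, and that there is none in the odd times alone.
\end{abstract}

\section{Introduction}
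The KP hierarchy is tied to symmetric functions through the Schur expansion of its $\tau$-function (see e.g. \cite{MJD00}). For the noncommutative hierarchy \cite{Kupe00}, whose dependent variable $\phi$ takes values in an associative algebra, Dimakis and M\"uller-Hoissen \cite{DMH09} discovered a link with the larger algebra $\QSym$ of quasi-symmetric functions \cite{Gess84,MR95}. They introduced a second product $\bu$ on $\QSym$ and a dictionary, in which a product $p_{n_1}\cdots p_{n_k}$ of power sums stands for $-\phi_{t_{n_1}\ldots t_{n_k}}$ and $\bu$ stands for the product of the associative algebra. Their main result is the sequence of \emph{KP identities}
\begin{equation}
 h_m h_{n+1}-h_{m+1}h_n=\sum_{k=1}^m h_k\bu(h_{m-k}h_n)-\sum_{k=1}^n h_k\bu(h_{n-k}h_m) \label{KPids}
\end{equation}
for the complete symmetric functions, which the dictionary turns into the equations of the hierarchy.

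They conjectured that every identity built with $\bu$ from symmetric functions without constant term translates into a consequence of these equations \cite[section 7]{DMH09}. The problem goes back to \cite{DMH05}, where such identities are mapped to relations between the coefficients of a Lax operator, and to \cite{DMH05b}, where it is recorded as open.

In this work we prove the conjecture in a sharp form (theorem~\ref{thm:main}). Over any commutative ring, the dictionary is an isomorphism between the quasi-symmetric functions without constant term and the differential polynomials in the derivatives of $\phi$ modulo the hierarchy. An identity in the first $N$ times already follows from the $\binom{N-1}{2}$ equations (\ref{KPids}) with $m<n<N$, and no smaller system suffices. We then determine the relations between these equations, the relations between those, and so on (theorem~\ref{thm:res}).

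The closest earlier results are the following. For the scalar hierarchy in characteristic zero, all derivatives of $\log\tau$ are polynomials in those of hook type, and the latter can be prescribed freely \cite{DN89,NZ15} (see also \cite{Bonz26}). The normal form used below is a noncommutative and integral counterpart of this. The free generators of lemma~\ref{lem:free} come from \cite{DMH06,DMH09}. Blower and Malham \cite{BM25} use a closely related algebra of descents to solve the noncommutative hierarchy. Like (\ref{KPids}), their result shows that equations of the hierarchy yield identities, whereas the conjecture concerns the opposite direction.

Section~\ref{sec:dict} makes the dictionary precise, and section~\ref{sec:free} constructs symmetric free generators for the product $\bu$. Section~\ref{sec:complete} proves the conjecture and the minimality of the KP identities. It also removes the restriction to symmetric functions. Section~\ref{sec:res} constructs the resolution. Section~\ref{sec:sol} describes the equations satisfied by all scalar, matrix or soliton solutions, which answers a question in \cite{DMH05}. Section~\ref{sec:times} asks which sets of times support an identity, and section~\ref{sec:final} closes with what remains open.

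\section{From identities to differential equations}
\label{sec:dict}
Let $\K\neq0$ be a commutative ring with identity. We take $\QSym$ over $\K$, with monomial basis $M_C$, fundamental basis $F_C$ and coproduct $\Delta(M_C)=\sum_{AB=C}M_A\otimes M_B$, and we write $\Delta(c)=\sum c_{[1]}\otimes c_{[2]}$. As usual, $p_n=M_{(n)}$, $h_n=F_{(n)}$ and $h_0=1$, and $p_\lambda,h_\lambda$ are the products indexed by a partition $\lambda$. For $1\le N\le\infty$ let $\Sym_N=\K[h_1,\ldots,h_N]$, so that $\Sym_\infty=\Sym$. A prime, as in $\QSym'$, denotes the elements without constant term.

For possibly empty compositions $A=(n_1,\ldots,n_r)$ and $B=(m_1,\ldots,m_s)$,
\begin{equation}
 M_A\bu M_B=\sum_{x_1<\cdots<x_r<z\le y_1<\cdots<y_s}x_1^{n_1}\cdots x_r^{n_r}\,z\,y_1^{m_1}\cdots y_s^{m_s}\,. \label{bu}
\end{equation}
We recall from \cite[sections 4 and 5]{DMH09} that $\bu$ is associative on $\QSym'$ and satisfies
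\begin{gather}
 F_A\bu1=F_{A(1)}\,,\qquad F_A\bu F_{(m)B}=F_{A(m+1)B}\,, \label{F}\\
 \Delta(a\bu b)=\sum a_{[1]}\otimes(a_{[2]}\bu b)+\sum(a\bu b_{[1]})\otimes b_{[2]}\,, \label{cop}\\
 c\,(a\bu b)=\sum(c_{[1]}a)\bu(c_{[2]}b) \label{distr}
\end{gather}
for all $a,b,c\in\QSym$. All structure constants are integers, so these rules hold over any $\K$. The \emph{weight} of a homogeneous element is its degree plus one. Weights add under $\bu$.

In the following, $H$ is $\Sym_N$ or, if $\K=\Q$, any graded sub-bialgebra of $\QSym$. Let $\cP(H)=\bigoplus_{r\ge1}(H')^{\otimes r}$ be the non-unital tensor algebra, graded by total weight. We write $\gen f$ for $f\in H'$ regarded as a generator. Then $H$ acts on $\cP(H)$ by
\[
 c\cdot\big(\gen{f_1}\cdots\gen{f_r}\big)=\sum\gen{c_{[1]}f_1}\cdots\gen{c_{[r]}f_r}\,.
\]
By (\ref{distr}), the algebra homomorphism
\[
 \pi:\cP(H)\to(\QSym',\bu)\,,\qquad \pi\big(\gen{f_1}\cdots\gen{f_r}\big)=f_1\bu\cdots\bu f_r\,,
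\]
is $H$-linear.

\begin{definition}
An \emph{identity} is an element of $\ker\pi$. The \emph{differential ideal} generated by $E\subset\cP(H)$ is the two-sided ideal generated by $H\cdot E$. It is stable under $H$, and its elements are the \emph{consequences} of $E$.
\end{definition}

For $\K=\Q$ we read $\gen{p_{n_1}\cdots p_{n_k}}$ as $-\phi_{t_{n_1}\ldots t_{n_k}}$. Then $\cP(\Sym_N)$ is the algebra of noncommutative polynomials in the derivatives of $\phi$ with respect to $t_1,\ldots,t_N$, and $p_n$ acts as $\pa_{t_n}$. A consequence is thus obtained by differentiating, multiplying and adding equations. Over general $\K$, the $h_n$ act as a Hasse-Schmidt derivation.

For $1\le m<n$ let $q_{m,n}=h_mh_{n+1}-h_{m+1}h_n$ and
\[
 K_{m,n}=\gen{q_{m,n}}-\sum_{k=1}^m\gen{h_k}\gen{h_{m-k}h_n}+\sum_{k=1}^n\gen{h_k}\gen{h_{n-k}h_m}\,.
\]
This has weight $m+n+2$, and it is an identity by (\ref{KPids}). As in \cite{DMH09}, the \emph{KP hierarchy} is the system $K_{m,n}=0$ (see also \cite{DMH06func}). Its first member $K_{1,2}=0$ is the KP equation
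\[
 4\,\phi_{t_1t_3}-3\,\phi_{t_2t_2}-\phi_{t_1t_1t_1t_1}=6\,(\phi_{t_1}\phi_{t_1})_{t_1}-6\,[\phi_{t_1},\phi_{t_2}]\,.
\]
Let $\cJ_N$ be the differential ideal of $\cP(\Sym_N)$ generated by the $K_{m,n}$ with $m<n<N$, and let $\cJ=\cJ_\infty$. The conjecture asserts that every identity in $\cP(\Sym)$ lies in $\cJ$.

\section{Free generators}
\label{sec:free}
For $m,n\ge0$ let $u_{mn}=F_{(m+1,1^n)}$.

\begin{lemma}[\cite{DMH06,DMH09}]
\label{lem:free}
$(\QSym',\bu)$ is the free non-unital associative algebra on the $u_{mn}$.
\end{lemma}
\begin{proof}
A non-empty composition is uniquely of the form
\[
 C=(m_1+1,1^{n_1},m_2+2,1^{n_2},\ldots,m_r+2,1^{n_r})
\]
with $r\ge1$ and $m_i,n_i\ge0$. By (\ref{F}), $F_C=u_{m_1n_1}\bu\cdots\bu u_{m_rn_r}$. So the monomials in the $u_{mn}$ are in bijection with the fundamental basis.
\end{proof}

Let $\cD$ be the span of the products $a\bu b$ with $a,b\in\QSym'$. Let $\rho:\QSym'\to\K[\xi,\eta]$ be the linear map with kernel $\cD$ and $\rho(u_{mn})=\xi^m\eta^n$. By (\ref{F}),
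\begin{equation}
 \rho(1\bu a)=\xi\,\rho(a)\,,\qquad\rho(a\bu1)=\eta\,\rho(a)\qquad\quad\forall a\in\QSym'\,. \label{rho}
\end{equation}

\begin{lemma}
\label{lem:rho}
If $\lambda$ is a partition of $d$ with $r\ge1$ parts, then $\rho(h_\lambda)=\xi^{d-r}(\xi+\eta)^{r-1}$.
\end{lemma}
\begin{proof}
We have $h_{n+1}=1\bu h_n$ for $n\ge0$. Modulo $\cD$, (\ref{distr}) therefore gives
\[
 c\,h_{n+1}\equiv1\bu(c\,h_n)\quad(c\in\Sym,\ n\ge1)\,,\qquad c\,h_1\equiv1\bu c+c\bu1\quad(c\in\Sym')\,.
\]
By (\ref{rho}), raising a part of $\lambda$ by one multiplies $\rho(h_\lambda)$ by $\xi$, and appending a part $1$ multiplies it by $\xi+\eta$. Finally, $\rho(h_1)=1$.
\end{proof}

We call a non-empty partition \emph{balanced} if any two of its parts differ by at most one. For $1\le r\le d$ there is exactly one balanced partition $\beta(r,d)$ of $d$ with $r$ parts.

\begin{proposition}
\label{prop:free}
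$(\QSym',\bu)$ is freely generated by the symmetric functions $h_\beta$ with $\beta$ balanced.
\end{proposition}
\begin{proof}
Consider the weight-preserving endomorphism of the free algebra $\QSym'$ given by $u_{d-r,r-1}\mapsto h_{\beta(r,d)}$. By lemma~\ref{lem:rho} it acts on $\QSym'/\cD$ by a unitriangular matrix. The successive quotients of the filtration by the number of factors are the tensor powers of $\QSym'/\cD$, so it is bijective on each of them. Since the filtration is finite in each weight, the endomorphism is an automorphism.
\end{proof}

\section{Completeness of the KP identities}
\label{sec:complete}
Let $\lin:\cP(H)\to H'$ be the projection onto the tensors of length one. It is $H$-linear and annihilates products. Hence it maps the differential ideal generated by a set $E$ onto the ideal of $H$, for the ordinary product, generated by $\lin(E)$.

\begin{lemma}
\label{lem:crit}
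Let $E\subset\cP(H)$ be a set of homogeneous identities, and $\mathcal{B}$ a set of balanced partitions $\beta$ with $h_\beta\in H$. Suppose that $H'$ is spanned by these $h_\beta$ together with the ideal generated by $\lin(E)$. Then every identity in $\cP(H)$ is a consequence of $E$, and $\cP(H)/\ker\pi$ is freely generated by the $\gen{h_\beta}$, $\beta\in\mathcal{B}$.
\end{lemma}
\begin{proof}
Let $\mathcal{E}\subset\ker\pi$ be the differential ideal generated by $E$. A homogeneous $f\in H'$ can be written as $f=v+\sum c_i\,\lin(e_i)$, where $c_i\in H$, $e_i\in E$, the element $v$ is a linear combination of the $h_\beta$, and all terms have the same degree. Then $\gen f-\gen v-\sum c_i\cdot e_i$ has no linear part, so it is a polynomial in generators of smaller weight than $\gen f$. By induction on the weight, the monomials in the $\gen{h_\beta}$ span $\cP(H)/\mathcal{E}$. Their images under $\pi$ are linearly independent by proposition~\ref{prop:free}. So they form a basis, and $\mathcal{E}=\ker\pi$.
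\end{proof}

Let $I_N$ be the ideal of $\Sym_N$ generated by the $q_{m,n}$ with $m<n<N$.

\begin{theorem}
\label{thm:main}
Let $\K$ be any commutative ring and $1\le N\le\infty$. An element of $\cP(\Sym_N)$ is an identity if and only if it lies in $\cJ_N$. The algebra $\cP(\Sym_N)/\cJ_N$ is freely generated by the $\gen{h_\beta}$, where $\beta$ is balanced with parts at most $N$. For $N=\infty$, the map $\pi$ induces an isomorphism of algebras and of $\Sym$-modules
\[
 \cP(\Sym)/\cJ\;\cong\;(\QSym',\bu)\,.
\]
\end{theorem}
\begin{proof}
A non-empty partition $\lambda$ with parts at most $N$ that is not balanced has two parts $m$ and $n+1$ with $m<n<N$. Replacing them by $m+1$ and $n$ changes $h_\lambda$ by a multiple of $q_{m,n}$. It also lowers the sum of the squares of the parts and does not raise the largest part. Hence $\Sym_N'$ is spanned by $I_N$ and the $h_\beta$ in the statement. Since $\lin(K_{m,n})=q_{m,n}$, lemma~\ref{lem:crit} applies. For $N=\infty$, the map $\pi$ is surjective by proposition~\ref{prop:free}.
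\end{proof}

This proves the conjecture. For $N=3$ it says that every identity built from $p_1,p_2,p_3$ follows from the KP equation alone. The next result shows that the system of equations cannot be reduced.

\begin{proposition}
\label{prop:min}
A set $E$ of homogeneous elements of $\cJ_N$ generates $\cJ_N$ if and only if $\lin(E)$ generates $I_N$. No $K_{m,n}$ is a consequence of the others. Any generating set of $\cJ_N$ has at least $\binom{N-1}{2}$ elements, and any homogeneous generating set of $\cJ$ has at least $\lfloor(w-3)/2\rfloor$ elements of weight $w$.
\end{proposition}
\begin{proof}
If $E$ generates $\cJ_N$, then $\lin(E)$ generates $\lin(\cJ_N)=I_N$. The converse follows from lemma~\ref{lem:crit} and the spanning property established in the last proof.

The $q_{m,n}$ are linearly independent: in a non-trivial linear combination, the monomial $h_mh_{n+1}$ of a term with maximal $n-m$ does not cancel. They are quadratic in the variables $h_k$, whereas $\Sym_N'I_N$ contains only terms that are at least cubic. So their classes form a basis of the $\K$-module $I_N/\Sym_N'I_N$. The linear parts of any generating set must span this module, and the remaining assertions follow by counting the pairs $(m,n)$.
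\end{proof}

The restriction to symmetric functions can be removed. Let $\K=\Q$. Then $\QSym$ is the polynomial ring in the $M_L$, where $L$ runs through the compositions that are Lyndon words \cite{Hoff00} (see also \cite{MR95}). Those of length one give the $p_n$. For each $L$ of length at least two, proposition~\ref{prop:free} yields a unique polynomial $P_L$ in the $\gen{h_\beta}$ with $\pi(P_L)=M_L$.

\begin{proposition}
Every identity in $\cP(\QSym)$ is a consequence of the $K_{m,n}$ and the elements $\gen{M_L}-P_L$. None of these can be omitted.
\end{proposition}
\begin{proof}
The linear parts $z_L=M_L-\lin(P_L)$ differ from the $M_L$ by symmetric functions, so $\QSym$ is the polynomial ring over $\Sym$ in the $z_L$. Hence $\QSym'$ is spanned by the $h_\beta$ and the ideal generated by the $z_L$ and the $q_{m,n}$, and lemma~\ref{lem:crit} applies. None of these generators lies in the ideal of the others. For $z_L$ this is seen by setting all $h_k$ to zero. For $q_{m,n}$ we set all $z_L$ to zero and use the last proof.
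\end{proof}

For example, $M_{(1,2)}=h_1\bu h_1-h_3+2h_1h_2-h_1^3$. Up to a change of generator, this is the first equation of the Moyal-type extension of the hierarchy in \cite{DMH05}.

\section{Relations between the KP identities}
\label{sec:res}
The $q_{m,n}$ are the minors of a Hankel matrix, and the relations between such minors are described by the Eagon-Northcott complex \cite{EN62}.\footnote{This complex has been used for the symbols of dispersionless systems in \cite{FK16}.} We deform this complex into a resolution, in the sense of Koszul and Tate, of the nonlinear hierarchy. The operator $\Theta$ below is a version of the differential $\bar{\mathrm d}$ in the bidifferential calculus of \cite[section 4.4]{DMH08}.

Let $V_0=\Sym_N'$. For $k\ge1$ let $V_k$ be the free $\Sym_N$-module with basis
\[
 \psi^i_J\,,\qquad J\subset\{1,\ldots,N-1\}\,,\quad|J|=k+1\,,\quad0\le i\le k-1\,,
\]
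where $\psi^i_J$ has weight $\sum_{n\in J}(n+1)-i$. Let $\cF_N$ be the non-unital tensor algebra over $\K$ of $V=\bigoplus_kV_k$, on which $\Sym_N$ acts through the coproduct. It carries a homological degree $|\cdot|$, equal to $k$ on $V_k$, and its part of degree zero is $\cP(\Sym_N)$.

To define a differential, we first take $N=\infty$. We adjoin to $\cF_\infty$ an identity element, an even element $\pa$, and odd elements $\theta_n$, $n\ge-1$. The $\theta_n$ generate an exterior algebra and commute with $\pa$. For $a\in\cF_\infty$ we impose
\[
 \pa\,a-a\,\pa=h_1\cdot a\,,\qquad\theta_n\,a=(-1)^{|a|}\sum_{k\ge0}(h_k\cdot a)\,\theta_{n+k}\,.
\]
The $h_k$ commute and $\Delta(h_k)=\sum_jh_j\otimes h_{k-j}$, so these rules define an associative product (a smash product) on the formal sums $\sum_J\big(\sum_i\pa^ia^i_J\big)\theta_J$. Here the inner sums are finite, and $\theta_J$ is the product of the $\theta_n$, $n\in J$, in increasing order. Each coefficient of a product is a finite sum, because the indices of the $\theta_n$ never decrease.

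The element $\Theta=\theta_{-1}-\pa\,\theta_0$ satisfies $\Theta^2=0$. The terms with $\theta_{-1}$ and $\theta_0$ cancel in its graded commutator with $a$, which gives
\begin{equation}
 [\Theta,\pa^ia\,\theta_J]=(-1)^{|a|}\sum_{l\ge1}\Big(\pa^i(h_{l+1}\cdot a)-\pa^{i+1}(h_l\cdot a)\Big)\,\theta_l\,\theta_J\,. \label{Theta}
\end{equation}
For $k\ge1$ we set
\begin{gather*}
 \Psi_0=\sum_{n\ge1}\gen{h_n}\,\theta_n\,,\qquad
 \Psi_k=\sum_{|J|=k+1}\,\sum_{i=0}^{k-1}\pa^i\psi^i_J\,\theta_J\,,\\
 R_k=-[\Theta,\Psi_{k-1}]-\sum_{j=0}^{k-1}\Psi_j\Psi_{k-1-j}\,.
\end{gather*}
All $\Psi_k$ are odd. In $R_1$ the term with $\pa$ is $\pa\sum_{l,n}\gen{h_lh_n}\theta_l\theta_n=0$. Moreover, $\Psi_0^2=\sum_{m,n}\sum_{k=1}^m\gen{h_k}\gen{h_{m-k}h_n}\,\theta_m\theta_n$. Hence
\begin{equation}
 R_1=\sum_{m<n}K_{m,n}\,\theta_m\theta_n\,. \label{R1}
\end{equation}
Together with (\ref{Theta}), this shows that each $R_k$ has order at most $k-1$ in $\pa$ and involves only $\theta_J$ with $J\subset\{1,2,\ldots\}$ and $|J|=k+1$. We can therefore define $Q\psi^i_J$ by
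\[
 R_k=\sum_{|J|=k+1}\,\sum_{i=0}^{k-1}\pa^i\,(Q\psi^i_J)\,\theta_J\,.
\]
We put $Q=0$ on $V_0$ and extend $Q$ to a $\Sym$-linear graded derivation of $\cF_\infty$ of degree $-1$. It preserves weights, as one sees by giving $\pa$ the weight $1$ and $\theta_n$ the weight $-n-1$. For $J\subset\{1,\ldots,N-1\}$, the coefficient of $\theta_J$ in $R_k$ involves only $h_1,\ldots,h_N$ and generators of $\cF_N$. So $Q$ restricts to each $\cF_N$.

\begin{theorem}
\label{thm:res}
Let $\K$ be any commutative ring and $1\le N\le\infty$. Then $Q^2=0$, and the homology of $(\cF_N,Q)$ is $\cP(\Sym_N)/\cJ_N$, concentrated in degree zero. In particular, $\cF_\infty$ is a resolution of $(\QSym',\bu)$. The resolution is minimal, in the sense that $Q(V)\subset\Sym_N'V+\cF_N\cF_N$.
\end{theorem}
\begin{proof}
With $Q\pa=Q\theta_n=0$, the map $Q$ extends to a graded derivation of the enlarged algebra. For the odd element $X=\Theta+\sum_k\Psi_k$, its definition reads $QX=-X^2$. Hence
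\[
 Q^2X=-(QX)X+X(QX)=X^3-X^3=0\,.
\]
The $\Sym$-linear derivation $Q^2$ thus vanishes on all generators, and so $Q^2=0$. By (\ref{R1}), $Q\psi^0_{\{m,n\}}=K_{m,n}$, so the homology in degree zero is $\cP(\Sym_N)/\cJ_N$.

Let $Q_1:V\to V$ be the part of $Q$ that preserves the number of tensor factors. Then $Q_1\psi^0_{\{m,n\}}=q_{m,n}$. For $J=\{n_0<\cdots<n_k\}$ with $k\ge2$, (\ref{Theta}) yields
\[
 Q_1\psi^i_J=(-1)^k\sum_{j=0}^k(-1)^j\Big(h_{n_j+1}\,\psi^i_{J\setminus n_j}-h_{n_j}\,\psi^{i-1}_{J\setminus n_j}\Big)\,,
\]
where symbols with an upper index out of range are zero. This proves minimality. It also shows that, up to the signs $(-1)^k$, $(V,Q_1)$ is the Eagon-Northcott complex of the matrix
\[
 \begin{pmatrix}h_2&h_3&\cdots&h_N\\-h_1&-h_2&\cdots&-h_{N-1}\end{pmatrix},
\]
with $\Sym_N$ replaced by $\Sym_N'$ in degree zero.

It remains to prove exactness in positive degrees. Since $\cF_\infty$ is the union of the $\cF_N$, and $V=V_0$ for $N\le2$, we may assume $3\le N<\infty$. First let $\K$ be a field. The Eagon-Northcott complex of a $2\times s$ matrix over a Noetherian ring is exact in positive degrees if the ideal of $2\times2$ minors has depth $s-1$, the largest possible value \cite{EN62}, \cite[theorem A2.10]{Eise95}. By the proof of theorem~\ref{thm:main}, the part of $\Sym_N/I_N$ of degree $d\ge1$ has dimension at most $d$. So this ring has Krull dimension at most two, and $I_N$ has depth $N-2$ in the polynomial ring $\Sym_N$, as required.

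By the K\"unneth formula, all tensor powers of $(V,Q_1)$ are then exact in positive degrees. They are the successive quotients of the filtration of $(\cF_N,Q)$ by the number of factors, which is finite in each weight. Hence $(\cF_N,Q)$ is exact in positive degrees.

For $\K=\mathbb{Z}$, each weight component is a bounded complex of finitely generated free abelian groups. It is exact in positive degrees modulo every prime, and hence over $\mathbb{Z}$ by the universal coefficient theorem. Its homology in degree zero is free by theorem~\ref{thm:main}. So the complex splits, and it remains a resolution after tensoring with any $\K$.
\end{proof}

At level $k$ there are thus $k\binom{N-1}{k+1}$ basic relations, all of them at most quadratic. Level one consists of the equations themselves. At level two, each triple $l<m<n$ contributes two relations, and $Q^2\psi^1_{\{l,m,n\}}=0$ is the linear one,
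\[
 h_l\cdot K_{m,n}-h_m\cdot K_{l,n}+h_n\cdot K_{l,m}=0\,.
\]

\section{Formal solutions and solitons}
\label{sec:sol}
From now on $\K=\Q$. Let $\cA$ be an associative algebra, $\bt=(t_1,t_2,\ldots)$, and $e(\bt)=\exp(\sum_nt_np_n)$, formed with the ordinary product. We write $P(\phi)$ for the value of $P\in\cP(\Sym)$ on a formal power series $\phi\in\cA[[\bt]]$. The first assertion below is a noncommutative analogue of the description of formal solutions in \cite{NZ15}. See also the construction of solutions in \cite{DMH06}.

\begin{proposition}
\label{prop:sol}
The solutions $\phi\in\cA[[\bt]]$ of the KP hierarchy with $\phi(0)=0$ are in bijection with the homomorphisms $\chi:(\QSym',\bu)\to\cA$, via
\begin{equation}
 \phi=-\chi\big(e(\bt)-1\big)\,. \label{phi}
\end{equation}
An element $P\in\cP(\Sym)$ vanishes on all solutions in $\cA[[\bt]]$ if and only if $\pi(P)$, as a polynomial in the $u_{mn}$, is a polynomial identity of $\cA$.
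\end{proposition}
\begin{proof}
By (\ref{distr}), the $p_n$ act as commuting derivations of $\bu$. So $\hat\chi(a)=\chi(e(\bt)\,a)$ defines a homomorphism $(\QSym',\bu)\to\cA[[\bt]]$. For $\phi$ as in (\ref{phi}) it sends $p_{n_1}\cdots p_{n_k}$ to $-\phi_{t_{n_1}\ldots t_{n_k}}$. Hence $P(\phi)=\hat\chi(\pi(P))$, and $\phi$ is a solution.

Conversely, if $\phi$ is a solution, the homomorphism $P\mapsto P(\phi)|_{\bt=0}$ annihilates $\cJ$. By theorem~\ref{thm:main} it equals $\chi\circ\pi$ for a unique $\chi$, and (\ref{phi}) is Taylor's formula.

The values $\chi(u_{mn})$ are arbitrary, so evaluation at $\bt=0$ gives the ``only if'' part of the last assertion. The ``if'' part follows from $P(\phi)=\hat\chi(\pi(P))$, because in characteristic zero $\cA[[\bt]]$ satisfies all polynomial identities of $\cA$.
\end{proof}

In particular, $P$ vanishes on all scalar solutions if and only if it lies in the sum of $\cJ$ and the ideal generated by commutators. The algebra of $d\times d$ matrices has no polynomial identity of degree less than $2d$, and each $u_{mn}$ has weight at least two. So an equation of weight less than $4d$ that holds for all $d\times d$ matrix solutions already lies in $\cJ$.

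Dimakis and M\"uller-Hoissen asked whether the hierarchy exhausts the equations that are solved by the multi-soliton series of the trace method \cite[section 1]{DMH05}. The answer is yes, and it suffices to test the series of \cite[section 2]{DMH09} with all $y_i=0$. Let $x_1,\ldots,x_M$ be commuting and $c_1,\ldots,c_M$ noncommuting indeterminates, let $\phi_i=c_i\exp(\sum_nt_nx_i^n)$, and set
\begin{equation}
 \phi=-\sum_{n\ge1}(-\epsilon)^n\sum_{i_1,\ldots,i_n=1}^M\frac{\phi_{i_1}\cdots\phi_{i_n}}{x_{i_2}\cdots x_{i_n}}\,. \label{soliton}
\end{equation}

\begin{proposition}
An element $P\in\cP(\Sym)$ vanishes on (\ref{soliton}) for all $M$ if and only if $P\in\cJ$.
\end{proposition}
\begin{proof}
For $a\in\QSym'$ let
\[
 \tau(a)=\sum_{n\ge1}(-\epsilon)^n\sum_{i_1,\ldots,i_n=1}^Ma(x_{i_1},\ldots,x_{i_n})\,\frac{\phi_{i_1}\cdots\phi_{i_n}}{x_{i_2}\cdots x_{i_n}}\,.
\]
For $a,b\in\QSym'$, (\ref{bu}) gives
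\[
 (a\bu b)(z_1,\ldots,z_n)=\sum_{j=2}^na(z_1,\ldots,z_{j-1})\,z_j\,b(z_j,\ldots,z_n)\,,
\]
so that $\tau(a\bu b)=\tau(a)\tau(b)$. Also $\tau(p_{n_1}\cdots p_{n_k})=-\phi_{t_{n_1}\ldots t_{n_k}}$. Hence $P(\phi)=\tau(\pi(P))$. The coefficient of $c_1\cdots c_M$ in $\tau(a)$ is a non-zero multiple of $a(x_1,\ldots,x_M)$. So $P(\phi)=0$ for all $M$ if and only if $\pi(P)=0$, and theorem~\ref{thm:main} applies.
\end{proof}

\section{Equations in a subset of the times}
\label{sec:times}
For a set $T$ of positive integers let $H_T=\Q[p_s\,|\,s\in T]$. By theorem~\ref{thm:main}, the identities in $\cP(H_T)$ are the consequences of the hierarchy that involve only the times $t_s$, $s\in T$. We write $H'\bu\QSym'$ for the span of the corresponding products. The following lemma uses the cofactor argument familiar from Cohn's weak algorithm \cite{Cohn85}.

\begin{lemma}
\label{lem:prefix}
If $H\cap(H'\bu\QSym')=0$, then $\cP(H)$ contains no non-zero identity.
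\end{lemma}
\begin{proof}
We first exclude a homogeneous relation $\sum_if_i\bu g_i=0$ with linearly independent $f_i\in H'$ and non-zero $g_i\in\QSym'$. Let $g_1$ have least weight, and let $\mu$ be a monomial in the $u_{mn}$ that occurs in $g_1$. Let $\kappa$ be the linear map that sends each monomial $\mu'\bu\mu$ to $\mu'$ and all other monomials to zero. If $g_i$ has the weight of $\mu$, then $\kappa(f_i\bu g_i)=\gamma_if_i$, where $\gamma_i$ is the coefficient of $\mu$ in $g_i$. If $g_i$ has larger weight, then $\kappa(f_i\bu g_i)=f_i\bu\kappa(g_i)$. So $\sum\gamma_if_i$ is a non-zero element of $H\cap(H'\bu\QSym')$, contrary to the assumption.

Now write a homogeneous identity as $\gen{f_0}+\sum_i\gen{f_i}P_i$, with $P_i\in\cP(H)$ and linearly independent homogeneous $f_1,f_2,\ldots$. The assumption gives $f_0=0$, and the first part gives $\pi(P_i)=0$. By induction on the weight, all $P_i$ vanish.
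\end{proof}

\begin{theorem}
\label{thm:times}
If $\cP(H_T)$ contains a non-zero identity, then $T$ contains $1$, $2$ and a pair $s,s+1$ with $s\ge2$. Conversely, there is such an identity if $\{1,2,3\}\subset T$ or if $\prod_{s\in T}(1-2^{-s})^{-1}>3$.
\end{theorem}
\begin{proof}
Let $H=H_T$, and assume that there is a non-zero identity. By lemma~\ref{lem:prefix} we can choose a homogeneous $f\neq0$ of least degree in $H\cap(H'\bu\QSym')$.

Write $f=\sum_if_i\bu g_i$, with non-zero homogeneous $f_i\in H'$ and linearly independent homogeneous $g_i\in\QSym'$. Let $d\ge1$ be the least degree of the $f_i$. Both $\Delta(f)$ and the terms coming from the first sum in (\ref{cop}) lie in $H\otimes\QSym$. Taking the component whose first factor has degree $d+1$, we obtain
\[
 \sum_{\deg f_i=d}(f_i\bu1)\otimes g_i\in H\otimes\QSym\,.
\]
So $f_i\bu1\in H$ for these $i$. By (\ref{bu}), $f_i\bu1$ is a non-zero combination of elements $M_C$ where $C$ has last part $1$. Being symmetric, it must be a multiple of the elementary symmetric function $M_{(1^{d+1})}$. The latter depends on $p_1$ and on $p_2$, so $1,2\in T$.

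For $n\ge1$ let $\ell_n(a)$ be the value at $(\xi,\eta)=(1,-1)$ of $\rho(a_n)$, where $a_n$ is the part of $a\in\QSym$ of degree $n$. By lemma~\ref{lem:rho}, $\ell_n(h_n)=1$, and $\ell_n$ annihilates all other $h_\lambda$. By Newton's identities, $\ell_n(p_n)=n$, and $\ell_n$ annihilates all other $p_\lambda$. Hence $D_n=(\ell_n\otimes\mathrm{id})\Delta$ acts on $\Sym$ as $n\,\pa/\pa p_n$. Since $\ell_n$ vanishes on $\cD$, (\ref{cop}) and (\ref{rho}) give
\[
 D_n(a\bu b)=D_n(a)\bu b-\ell_{n-1}(a)\,b\qquad\quad a,b\in\QSym'\,,\quad n\ge2\,.
\]
Now write $f=\sum_\lambda p_\lambda\bu g_\lambda$, where $\lambda$ is non-empty, $g_\lambda\in\QSym'$, and $g_\lambda=0$ unless all parts of $\lambda$ lie in $T$. Then
\begin{equation}
 D_nf=\sum_\lambda(D_np_\lambda)\bu g_\lambda-(n-1)\,g_{(n-1)}\,. \label{Dn}
\end{equation}
If $n\notin T$, this reduces to $g_{(n-1)}=0$.

Suppose that $T$ contains no pair $s,s+1$ with $s\ge2$. Then $g_{(s)}=0$ for all $s\ge2$. For $n\ge3$, (\ref{Dn}) then shows that $D_nf\in H\cap(H'\bu\QSym')$, so $D_nf=0$ by the choice of $f$. Hence $f\in\Q[p_1,p_2]=\Sym_2$. All non-empty partitions with parts at most $2$ are balanced, so $\rho$ is injective on $\Sym_2'$ by lemma~\ref{lem:rho}. Since $f\in\cD$, we get $f=0$, a contradiction.

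For the converse, $K_{1,2}$ is an identity if $\{1,2,3\}\subset T$. In the other case we use a count of Kraft-McMillan type. The Hilbert series of $\cP(H)$ by weight is $\sum_{r\ge1}G(z)^r$, where
\[
 G(z)=z\Big(\prod_{s\in T}(1-z^s)^{-1}-1\Big)\,.
\]
The assumption means $G(1/2)>1$, so the series diverges for some $0<z<1/2$. The Hilbert series $\sum_{w\ge2}2^{w-2}z^w$ of $\QSym'$ converges there. Hence $\pi$ is not injective.
\end{proof}

\begin{corollary}
There is no non-zero identity in the odd times. In at most three times, the only identities are the consequences of the KP equation in $t_1,t_2,t_3$. A non-zero identity not involving $t_k$ exists if and only if $k\ge3$.
\end{corollary}
\begin{proof}
All of this is immediate from theorems~\ref{thm:main} and~\ref{thm:times}, except for the existence of an identity without $t_3$. For $T=\{1,2,4,5,6,7\}$ the product in theorem~\ref{thm:times} equals $33554432/11161395>3$.
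\end{proof}

In particular, the auxiliary dependent variable in the noncommutative odd KP hierarchy of \cite{DMH08odd} cannot be eliminated to give a polynomial equation for $\phi$ alone.

\begin{remark}
The scalar case is different. If $T$ has three elements, the number of $p_\lambda\in H_T$ of degree at most $d$ grows like $d^3$. Modulo commutators, they lie in the polynomial ring in the $d(d+1)/2$ variables $u_{mn}$ with $m+n<d$. So they are algebraically dependent for large $d$. By proposition~\ref{prop:sol}, the scalar solutions satisfy a non-trivial equation in any three of the times.
\end{remark}

\section{Final remarks}
\label{sec:final}
The correspondence of \cite{DMH09} is an isomorphism, the KP identities give a minimal presentation of $(\QSym',\bu)$, and all their higher relations are contained in the single equation $QX=-X^2$. The exclusion of constants in the conjecture is necessary, since $1\bu1=p_1$ would translate into $\phi^2=-\phi_{t_1}$, which does not follow from the hierarchy.

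Theorem~\ref{thm:times} is not a complete classification. It leaves open the sets $T$ that omit $3$ and satisfy its necessary condition but not its inequality, for example $\{1,2,4,5\}$. Moreover, the identity without $t_3$ was obtained by counting, and we do not know an explicit one.

\end{document}
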